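# FROM GAPPED QUANTUM GASES TO CONTINUOUS MATRIX PRODUCT STATES

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider interacting bosons or fermions on an interval, with no lattice and no ultraviolet cutoff. The pair interaction is the sum of a contact term and of a potential decaying like $|x|^{-\alpha}$, with $\alpha>2$. We prove that a spectral gap at fixed particle number implies an area law: the entanglement entropy of the ground state is bounded independently of the volume. We also prove that this state is approximated, in norm and in energy, by continuous matrix product states of polynomial bond dimension. The Fock space is embedded into a chain, whose unbounded couplings are controlled by their quadratic forms only.

## I. Introduction

The unique ground state of a gapped spin chain has bounded entanglement entropy and is close to a matrix product state of polynomial bond dimension. This is the area law of Hastings [Has]. Its dependence on the gap was sharpened in [AKLV]. It was extended to power-law interactions in [K-S], and to several classes of chains with infinite-dimensional sites in [Ali], [ATBSW] and [K-K]. A proof for the square lattice has recently been announced in [Ope].

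All these results concern lattices. They do not pass to the many-body Schrödinger operator by discretization: on a mesh $h$ the couplings have norm $h^{-2}$, and the bounds diverge. The Lieb–Robinson estimates on which [Has] relies were obtained for a continuum gas only very recently [LLS], with a velocity growing exponentially in time. To our knowledge, the area law in the continuum was known only for free or exactly solvable systems. Likewise, continuous matrix product states have served as a variational class for quantum gases since [V-C2] (see [HCOV]), but we know of no general bound on the bond dimension which they require.

This article settles both questions in dimension one. For a gas with gap $\Delta\le 1$, put
$$\Theta=\frac{\log^4(e/\Delta)}{\Delta}\left(\frac{\log(e/\Delta)}{\Delta}\right)^{2/(\alpha-2)},$$
the last factor being omitted when the interaction has finite range. We show that the entropy across any point is at most $C\Theta$ (Theorem 10). We also show that, on an interval of length $L$, a bond dimension $e^{C\Theta}(L/\varepsilon)^{C/\sqrt\Delta}$ gives accuracy $\varepsilon$ on the state and on its total energy (Theorem 11).

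The power of $\Delta$ in $\Theta$ is the one obtained on the lattice in [AKLV], [K-S] and [K-K]. The bond dimension is polynomial, whereas that of [K-K] for lattice bosons is quasi-polynomial. The gap is needed only among states with the same number of particles.

In section two we describe the gas and bound its local energy by its excitation energy. In section three we embed the Fock space into a chain. Section four proves an entanglement bound for chains with form-bounded couplings. In section five we apply it to a smoothed cut and obtain a power decay of the Schmidt coefficients. Section six treats the sharp cut, and section seven the continuous matrix product states. Section eight gives some examples.

## II. The gas and its local energy

Let $\Lambda$ be an interval of length $L\ge1$. Functions on $\Lambda$ are extended by zero. We write $\Gamma(\mathfrak h)$ for the bosonic or fermionic Fock space over $\mathfrak h$, and $\Gamma$ also denotes second quantization. On the $k$-particle sector of $\Gamma(L^2(\Lambda;\mathbb C^n))$ consider
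$$H_k=\sum_{i}\big(-\partial_i^2+V(x_i)\big)+\sum_{i<j}\big(g\,\delta(x_i-x_j)+u(x_i-x_j)\big),$$
defined as a quadratic form on $H^1_0$. The potential $V$ is bounded and measurable, with Hermitian matrix values. Let $E_k$ be the lowest eigenvalue of $H_k$, and put $\langle x\rangle=1+|x|$. We make two assumptions.

**(H1)** We have $g\ge0$. The function $u$ is real, even and Lipschitz, with $|u|+|u'|\le C_0\langle x\rangle^{-\alpha}$ for some $\alpha>2$. For bosons, $u\ge0$ and $g+u(0)>0$. For fermions, $u$ has arbitrary sign.

**(H2)** We have $1\le N\le\rho L$, where $\rho\geq 1$. The two lowest eigenvalues of $H_N$, counted with multiplicity, differ by at least $\Delta\in(0,1]$.

We denote by $\Omega$ the normalized ground state of $H_N$, and by $q$ the form of $H_N-E_N$. The constants $C,c>0$ depend only on $n,\rho,\|V\|_\infty,g,u,\alpha$, never on $L$, $N$ or $\Delta$. Inequalities between operators are meant as forms.

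For a real symmetric Lipschitz function $f$ of the positions, the eigenvalue equation gives
$$q(f\Omega)=\|(\nabla f)\Omega\|^2.\tag{1}$$
The same identity holds for the ground states of each $H_k$.

We use the ordered identification $\Gamma(\mathfrak h\oplus\mathfrak h')=\Gamma(\mathfrak h)\otimes\Gamma(\mathfrak h')$. For fermions, the fields of $\mathfrak h'$ then carry the parity operator of $\mathfrak h$. An even operator which involves only consecutive factors acts only on those factors.

A *cell* is an interval $(z,z+1)$ with $z\in\mathbb Z$, and $N_z$ is the number of particles in it. Divide a cell $I$ into $M$ equal parts. Put $D_M(x,y)=M$ if $x$ and $y$ lie in the same part, and $D_M(x,y)=0$ otherwise. The Cauchy–Schwarz inequality gives
$$\iint_{I^2}D_M(x,y)\,|F(x,y)-F(y,y)|^2\le\frac1M\iint_{I^2}|\partial_xF|^2.\tag{2}$$
Consider $k$ particles in $I$, and let $T$ be their kinetic form, without boundary condition. By (2),
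$$k^2\le\sum_{i,j}D_M(x_i,x_j)\le kM+4\sum_{i<j}\delta(x_i-x_j)+\frac{2k}{M}\,T.\tag{3}$$
It follows that
$$T+\sum_{i<j}(g\delta+u)(x_i-x_j)\ge ck^2-Ck\quad\text{(bosons)},\qquad T\ge ck^3-Ck\quad\text{(fermions)}.\tag{4}$$
Indeed, if $g>0$, take $M=\lceil k/2\rceil$ in (3). If $u(0)>0$, use the first inequality of (3) with a large fixed $M$. The fermionic bound comes from filling the Neumann levels.

**Proposition 1** – *For $0\le k<N$ we have $E_{k+1}\le E_k+C$.*

**Proof**

Divide $\Lambda$ into $8N$ equal intervals, and take expectations in a ground state of $H_k$. At least three quarters of the intervals contain at most $1/2$ particle on average. For at least half of the centres $y$, the mean of $\sum_i\langle x_i-y\rangle^{-\alpha}$ is at most $C$. Choose an interval with both properties.

Put $\varepsilon=1/(32\rho)$. Let $\zeta$ vanish for $|x-y|\le\varepsilon$, equal $1$ for $|x-y|\ge2\varepsilon$, and be affine in between. Multiply the ground state by $\prod_i\zeta(x_i)$. Its squared norm remains at least $1/2$. By (1), its energy after normalization is at most $E_k+\varepsilon^{-2}$.

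Now add a particle in a Dirichlet ground state of $(y-\varepsilon,y+\varepsilon)$. The supports are disjoint, so there is no contact or exchange term, and the cost is at most $C$. ∎

A *weight* is an integrable Lipschitz function $\theta:\mathbb R\to(0,1]$ such that $|\theta'|\le C\theta$ and $\theta*\langle\cdot\rangle^{-\alpha}\le C\theta$. We shall use the following ones, for which $C$ is uniform:

- $\langle x-y\rangle^{-\beta}$, with $\beta\in\{2,\alpha-1,\alpha\}$;
- $\langle\operatorname{dist}(x,J)/b\rangle^{1-\alpha}$, with $J$ a bounded interval and $b\ge1$;
- the minimum of $1$ and of a finite sum of weights.

The associated *local energy* is the form
$$K_\theta=\sum_i\partial_i^*\,\theta(x_i)\,\partial_i+g\sum_{i<j}\theta(x_i)\delta(x_i-x_j)+\sum_z\theta(z)N_z^2.$$

**Proposition 2** – *For $k\le N$ and every weight $\theta$, we have $K_\theta\le C\big(H_k-E_k+\int\theta\big)$.*

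**Proof**

We localize as in [Lew]. Put $\chi^2=\theta/2$ and $\eta^2=1-\chi^2$. For $A\subset\{1,\dots,k\}$ put $F_A=\prod_{i\in A}\chi(x_i)\prod_{i\notin A}\eta(x_i)$, so that $\sum_AF_A^2=1$.

The function $F_A\Phi$ has the right symmetry in the variables outside $A$. By Proposition 1, the energy of these particles in $F_A\Phi$ is at least $(E_k-C|A|)\|F_A\Phi\|^2$. Sum over $A$, and use $\chi'^2+\eta'^2\le C\theta$ together with
$$\|\partial_i(\eta\Phi)\|^2+\|\partial_i(\chi\Phi)\|^2=\|\partial_i\Phi\|^2+\big\langle\Phi,(\chi'^2+\eta'^2)(x_i)\Phi\big\rangle.$$
We obtain
$$H_k-E_k\ge\frac14\sum_i\partial_i^*\theta(x_i)\partial_i+\sum_{i<j}\big(1-\eta(x_i)^2\eta(x_j)^2\big)(g\delta+u)(x_i-x_j)-C\sum_i\theta(x_i).$$
The factor in front of the interaction lies between $\theta(x_i)/2$ and $(\theta(x_i)+\theta(x_j))/2$.

For bosons, keep only the pairs lying in the same cell. For fermions, the terms in $u$ are at least $-C\sum_z\theta(z)N_z^2$. In both cases, apply (4) in each cell to half of the positive terms. This bounds the right-hand side below by $cK_\theta-C\sum_z\theta(z)$. ∎

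**Proposition 3** – *Let $X_z=\sum_i\langle x_i-z\rangle^{-2}$. Then $\langle\Omega,\exp(cX_z^{3/2})\Omega\rangle\le C$.*

**Proof**

This is an estimate of Agmon type. Write $X=X_z$. By Cauchy–Schwarz and Proposition 2, $X^2\le C_1(q+1)$. Since $|\nabla X|^2\le4X$, the function $f=\exp(\varepsilon X^{3/2})$ satisfies $|\nabla f|^2\le9\varepsilon^2X^2f^2$. For small $\varepsilon$, (1) gives $\|Xf\Omega\|^2\le2C_1\|f\Omega\|^2$. Separating the region $X^2\le4C_1$ from its complement, we get $\|f\Omega\|^2\le C+\frac12\|f\Omega\|^2$. ∎

## III. From the Fock space to a chain

Sharp cuts do not preserve $H^1$, so we use overlapping intervals. This is the Fock space localization of [D-G] and [Lew], which is used in [LLS] to build a "pseudolattice". Here we must also extend the Hamiltonian to the whole chain without closing the gap.

Fix integers $m\ge1$, $b\ge3$ and $a_j=a_1+(j-1)b$ for $1\le j\le m$. Put $I_j=(a_j,a_j+1)$, $\Lambda'=[a_1,a_m+1]$, and
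$$J_0=(-\infty,a_1+1),\qquad J_j=(a_j,a_{j+1}+1)\quad(0<j<m),\qquad J_m=(a_m,\infty).$$
Let $\mathfrak h_j=L^2(J_j\cap\Lambda;\mathbb C^n)$ and $\mathcal F_j=\Gamma(\mathfrak h_j)$. A particle of $\mathfrak h_j$ is said to have *label* $j$.

Let $(f_j)\in\bigoplus_j\mathfrak h_j$. On the overlap $I_j$ put $\varphi=\frac\pi2(x-a_j)$ and
$$f^{\rm ph}=\cos\varphi\,f_{j-1}+\sin\varphi\,f_j,\qquad f^{\rm aux}=-\sin\varphi\,f_{j-1}+\cos\varphi\,f_j.$$
Outside the overlaps, $f^{\rm ph}$ is the only $f_j$ present. This defines a unitary map which sends $\bigoplus_jH^1_0(J_j\cap\Lambda)$ onto $H^1_0(\Lambda)\oplus\bigoplus_jH^1_0(I_j\cap\Lambda)$.

The chain $\mathcal F_0\otimes\dots\otimes\mathcal F_m$ thus describes the physical particles together with *auxiliary* particles, confined to the overlaps. We give the latter the one-particle operator $-\partial^2+V+\mu$, with Dirichlet conditions. All pairs of particles interact through $g\delta+u$.

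From now on, $q$ denotes this extended Hamiltonian minus $E_N$, on the sector with $N$ particles in all. The form $K_\theta$ counts all the particles and is computed with the derivatives of the $f_j$. The vector $\Omega$ contains no auxiliary particle. Its reduced state on $\mathcal F_0$ depends on $a_1$, but not on $m$ or $b$.

**Proposition 4** – *If $\mu$ is a large enough constant, then*
$$q\ge\Delta\big(1-|\Omega\rangle\langle\Omega|\big)\qquad\text{and}\qquad K_\theta\le C\Big(q+\int\theta\Big).$$

**Proof**

The number $k$ of auxiliary particles is conserved. Let $k_z$ be their number in the cell $z$. Let $K^{\rm aux}$ be the sum of their kinetic energy, of the contact terms which involve them, and of $\sum_zk_z^2$. We claim that
$$q\ge\tfrac12(H_{N-k}-E_{N-k})+cK^{\rm aux}+k.\tag{5}$$
By Proposition 1, $E_{N-k}-E_N\ge-Ck$. For bosons, (5) then follows from (4) and from the positivity of the interaction.

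For fermions, freeze the auxiliary positions $y_l$. Put $v=\sum_l\langle\cdot-y_l\rangle^{-\alpha}$ and $\theta=\min(1,v)$. The $u$-interaction between the two species is at least
$$-C\sum_zv(z)N_z^{\rm ph}\ge-\varepsilon\sum_z\theta(z)(N^{\rm ph}_z)^2-\frac C\varepsilon\sum_z\big(v(z)+v(z)^2\big).$$
For a small constant $\varepsilon$, Proposition 2 bounds this below by $-\frac12(H_{N-k}-E_{N-k})-C\sum_zk_z^2$. The $u$-interaction among auxiliary particles is at least $-C\sum_zk_z^2$. By (4), half of their kinetic energy absorbs these sums, at a cost $Ck$. This proves (5) for large $\mu$.

The first assertion follows from (5) when $k\ge1$, and from (H2) when $k=0$. The second follows from (5) and Proposition 2, for the rotation and its inverse have bounded derivatives. ∎

The pair interaction depends only on positions, so the rotation leaves it unchanged. On $I_j$ we have
$$|(f^{\rm ph})'|^2+|(f^{\rm aux})'|^2=|f_{j-1}'+\tfrac\pi2f_j|^2+|f_j'-\tfrac\pi2f_{j-1}|^2.$$
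Consequently
$$q=\sum_{j=0}^mq_j+\sum_{j=1}^mW_j+Z.$$
Here $q_j$ involves only the label $j$, and $Z$ is the $u$-interaction between labels which differ by at least two. The coupling $W_j$ is the sum of the pair interaction between the labels $j-1$ and $j$ and of a *hopping* term. The latter is the second quantization of
$$2\operatorname{Re}\big\langle f_j,(\pi\partial-\mu\sin\varphi\cos\varphi)f_{j-1}\big\rangle_{L^2(I_j)}.$$
Since $\overline{f_j}f_{j-1}$ vanishes at both ends of $I_j$, the derivative can be put on either function.

Put $\theta_j=\langle x-a_j\rangle^{1-\alpha}$. Let $K_j^-$ and $K_j^+$ be the form $K_{\theta_j}$ computed with the particles of label $j-1$ only, and of label $j$ only. Put $\|\Phi\|_j^2=\|\Phi\|^2+K_j^-(\Phi)+K_j^+(\Phi)$.

**Proposition 5** – *We have $|W_j(\Psi,\Phi)|\le C\|\Psi\|_j\|\Phi\|_j$. Moreover, for every $\varepsilon\in(0,1]$ we can write $W_j=\sum_lX_l\otimes Y_l+W^\varepsilon$, with $X_l$ acting on $\mathcal F_{j-1}$ and $Y_l$ on $\mathcal F_j$, in such a way that*
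$$\sum_l\big(\|X_l\Phi\|^2+\|Y_l\Phi\|^2\big)\le C\varepsilon^{-3}\|\Phi\|_j^2,\qquad|W^\varepsilon(\Psi,\Phi)|\le C\sqrt\varepsilon\,\|\Psi\|_j\|\Phi\|_j.$$

**Proof**

*The hopping.* The form bound is clear. Expand $f_j$ on $I_j$ in the basis $e_k=\sqrt2\sin\big((k+\frac12)\pi(x-a_j)\big)$ and keep the indices $k<1/\varepsilon$. The remainder has $L^2$ norm at most $\varepsilon\|f_j'\|$, so it contributes to $W^\varepsilon$.

After an integration by parts, the terms which we keep are $a^*(e_k)a(\xi_k)$ and their adjoints, for each internal state. Here $\xi_k$ is supported in $I_j$ and $\|\xi_k\|\le C(k+1)$. We conclude with the bound $\|a^\#(\xi)\Phi\|\le\|\xi\|\,\|(N_{a_j}+1)^{1/2}\Phi\|$, in which only the relevant label is counted.

*The potential $u$.* Let $x$ and $y$ lie in cells $z\le a_j\le z'$. A Lipschitz periodic extension gives
$$u(x-y)=\sum_k\hat u_k\,e^{i\pi kx/2}e^{-i\pi ky/2},\qquad\sum_k|\hat u_k|\le C\langle z-z'\rangle^{-\alpha}.$$
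Summing over the particles gives products of multiplication operators, bounded by $|\hat u_k|^{1/2}N_z$ and $|\hat u_k|^{1/2}N_{z'}$. Now $\sum_{z'\ge a_j}\langle z-z'\rangle^{-\alpha}\le C\theta_j(z)$, and symmetrically. This gives the required bounds, with no remainder.

*The contact term.* Let $k^-$ and $k^+$ be the numbers of particles of labels $j-1$ and $j$ in $I_j$. Denote their positions by $x_i$ and $y_l$. Let $M^\pm$ be the least power of $2$ which is at least $k^\pm/\varepsilon$. For $s\in I_j$ put
$$\rho^-(s)=\sum_iD_{M^-}(x_i,s),\qquad\rho^+(s)=\sum_lD_{M^+}(y_l,s).$$
Each of these operators acts on one factor only. By (3),
$$g\int\|\rho^\pm(s)\Phi\|^2ds\le C\varepsilon^{-1}\|\Phi\|_j^2.$$
The integral $g\int\rho^-(s)\otimes\rho^+(s)\,ds$ is a finite sum. It equals $g\sum_{i,l}D_M(x_i,y_l)$, with $M=\min(M^-,M^+)$.

We compare it with the contact term. Suppose that $M=M^+$, the other case being symmetric. Let $\tau_{il}\Phi$ be obtained from $\Phi$ by setting $x_i=y_l$. The contact form is $g\sum_{i,l}\int D_M(x_i,y_l)\,\overline{\tau_{il}\Psi}\,\tau_{il}\Phi$. Since $k^+/M\le\varepsilon$, (2) gives
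$$\sum_{i,l}\int D_M(x_i,y_l)\,|\Phi-\tau_{il}\Phi|^2\le C\varepsilon\|\Phi\|_j^2.$$
With $\varepsilon=1$, this proves the form bound for the contact term. For general $\varepsilon$, Cauchy–Schwarz then shows that the two forms differ by at most $C\sqrt\varepsilon\|\Psi\|_j\|\Phi\|_j$. ∎

We finally prepare the truncation of the chain. Let $m\ge2$. Call the labels $1,\dots,m-1$ *inner* and the two others *outer*. Let $p^2$ be the Dirichlet Laplacian on the inner intervals, and let $T_{\rm in}$ be its second quantization. Write
$$q=q_{\rm out}+T_{\rm in}+S,$$
where $q_{\rm out}$ gathers the constant $-E_N$ and all the terms which involve only outer particles. Put
$$\|\Phi\|_{3/4}=\|(1+T_{\rm in})^{3/8}\Phi\|,\qquad\|\Phi\|_*^2=\|\Phi\|^2+\sum_i\|\mathbf 1_{\Lambda'}(x_i)\partial_i\Phi\|^2.$$
By Proposition 4,
$$\|\Phi\|_*^2\le C\big(q(\Phi)+|\Lambda'|\,\|\Phi\|^2\big).\tag{6}$$

For $r\ge2$, let $\mathcal H_r$ be the space of $N$-particle vectors supported by the configurations which satisfy two conditions:

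- each inner label is carried by at most $4(b+1)r$ particles;
- the outer particles satisfy $\sum_i\langle x_i-z\rangle^{-2}\le r$ for every integer $z\in\Lambda'$.

This space is invariant under the second quantization of bounded functions of $p$.

**Proposition 6** –

*i) There exists $\Phi\in\mathcal H_r$ such that $q(\Phi)+\|\Phi-\Omega\|^2\le C|\Lambda'|e^{-cr^{3/2}}$.*

*ii) For $\Phi,\Psi\in\mathcal H_r$ we have $|S(\Phi,\Psi)|\le C(|\Lambda'|r)^2\|\Phi\|_{3/4}\|\Psi\|_*$.*

**Proof**

i) Let $X$ be the maximum of the $X_z$ over the integers of $\Lambda'$, and put $f=\min(1,(r-X)_+)$. Since $N_z\le4X_z$, we have $f\Omega\in\mathcal H_r$. Moreover $|\nabla f|^2\le4r\,\mathbf 1_{X\geq r-1}$. Apply (1) and Proposition 3.

ii) On $\mathcal H_r$ there are at most $C|\Lambda'|r$ particles in $\Lambda'$. Freeze all the particles except an inner one. It feels a bounded potential and some point masses, of total size at most $C|\Lambda'|r$. On every interval we have $\sup|f|\le C\|(1+p^2)^{3/8}f\|$. Hence the potential and pair terms of $S$ are bounded by $C(|\Lambda'|r)^2\|\Phi\|_{3/4}\|\Psi\|_{3/4}$. In the hopping terms, put the derivative on $\Psi$. ∎

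## IV. Chains with form-bounded couplings

We now leave the gas aside. As in [AKLV], we approximate the ground state projection by a Chebyshev polynomial, and we cut each of its terms at a bond which it rarely crosses. The difference is that we first divide the Hamiltonian by a decoupled one. The norms of the couplings then enter only through a logarithm.

Iterations of this kind, and the approximation of inverses by sums of exponentials, come from low-rank numerical analysis ([K-U], [Gra]). For bounded couplings, a related filter in imaginary time appears in [Kuw].

Let $m\ge4$. Let $\mathcal K_0,\dots,\mathcal K_m$ be finite-dimensional Hilbert spaces, each graded by a particle number. Let $\mathcal K$ be the sector of their tensor product with $N$ particles. Consider
$$H=H_0-\sum_{j=1}^mU_j,$$
where $H_0$ is a sum of one-site terms and $U_j$ acts on the sites $j-1$ and $j$. All these terms are self-adjoint and conserve the particle number. The *rank* of a vector or of an operator across a bond means its Schmidt rank.

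**Theorem 7** – *Let $\Omega\in\mathcal K$ be a unit vector with $H\Omega=0$, and let $\Delta\in(0,1]$. Suppose that, on $\mathcal K$,*
$$H\ge\Delta(1-|\Omega\rangle\langle\Omega|),\qquad U_j\ge0,\qquad\sum_jU_j\le\kappa(H+m).$$
*Suppose that $\dim\mathcal K_j\le d$ for $0<j<m$, and that $U_j$ has norm and rank at most $R$ for $1<j<m$, where $d,R\ge2$. There is a constant $C_\kappa$ with the following property. If an integer $\ell\ge m$ satisfies*
$$\ell\sqrt{\Delta/m}\ge C_\kappa\Big(m\log(d\ell)+\frac\ell m\log(R\ell)\Big),\tag{7}$$
*then, across each bond, $\Omega$ is within $1/50$ of a vector of rank at most $\exp(\ell\sqrt{\Delta/m})$.*

**Proof**

In this proof the constants depend only on $\kappa$, and all estimates are taken on $\mathcal K$.

*The filter.* Put $A=H_0+m$ and $V_j=U_j+1$. Then
$$H=A-\sum_jV_j,\qquad H+m\le A\le(1+\kappa)(H+m).$$
The operator $B=A^{-1/2}HA^{-1/2}$ lies between $0$ and $1$. Its kernel is spanned by $A^{1/2}\Omega$. By the max-min principle, its other eigenvalues are at least $c\Delta/m$.

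A rescaled Chebyshev polynomial $Q$ of degree $\ell$ satisfies $Q(0)=1$, $|Q|\le1$ on $[0,1]$, and $|Q|\le2e^{-c\ell\sqrt{\Delta/m}}$ on $[c\Delta/m,1]$. Put $a=\langle\Omega,A\Omega\rangle\le(1+\kappa)m$ and $F_0=aA^{-1/2}Q(B)A^{-1/2}$. Then
$$\big\|F_0-|\Omega\rangle\langle\Omega|\big\|\le Ce^{-c\ell\sqrt{\Delta/m}}.$$

Write $Q(1-y)=\sum_kc_ky^k$. As $Q$ is bounded by $1$ on $[0,1]$, we have $|c_k|\le C^\ell$. Put $A(\zeta)=A-\sum_j\zeta_jV_j$ for $\zeta\in\mathbb C^m$, and let $G_\nu$ be the coefficient of $\zeta^\nu$ in $A(\zeta)^{-1}$. Then
$$F_0=a\sum_{|\nu|\le\ell}c_{|\nu|}G_\nu.$$
This sum has at most $\min(4^\ell,(\ell+1)^m)$ terms.

*The choice of a bond.* Suppose that all $|\zeta_i|\le1/2$. As $V_i\ge0$ and $\sum_iV_i\le A$, we have $\|A^{1/2}A(\zeta)^{-1}A^{1/2}\|\le2$. For the same reason, the numerical range of $A(\zeta)$ lies in $\{|\arg w|\le\pi/6,\ \operatorname{Re}w\ge2\}$.

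Given $\nu$, choose $j$ with $1<j<m$ and $\nu_j\le2\ell/m$, and set $\zeta_j=0$. Then $G_\nu$ is the coefficient of $\prod_{i\ne j}\zeta_i^{\nu_i}$ in
$$Y(\zeta)=A(\zeta)^{-1}\big(V_jA(\zeta)^{-1}\big)^{\nu_j},$$
and $\|Y(\zeta)\|\le2^{\ell+1}$.

Extract this coefficient by the discrete Cauchy formula, using $M>\ell$ equidistant points on each circle $|\zeta_i|=1/4$. By Cauchy's estimates, the error is at most $C^\ell2^{-M}$. With $M=\lceil C\ell\rceil$, the total error on $F_0$ is at most $e^{-\ell}$.

*The resolvents.* Since $\zeta_j=0$, we have $A(\zeta)=X\otimes1+1\otimes X'$ across the bond $j$. Hence $A(\zeta)^ke^{-tA(\zeta)}$ has rank at most $k+1$ across this bond. In the formula
$$A(\zeta)^{-1}=\int_0^\infty e^{-tA(\zeta)}dt,$$
keep only $O(\log(1/\varepsilon))$ dyadic intervals $[s,2s]$ covering $[\varepsilon,\log(1/\varepsilon)]$.

The semigroup is contractive for $|\arg t|\le\pi/3$, hence on the disc of centre $3s/2$ and radius $s$. Its Taylor series at $3s/2$ therefore converges like $2^{-k}$ on $[s,2s]$. Keeping $O(\log(1/\varepsilon))$ terms on each interval, we approximate $A(\zeta)^{-1}$ within $C\varepsilon$ by an operator of rank $O(\log^3(1/\varepsilon))$.

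We substitute this operator in $Y(\zeta)$, with $\varepsilon=(CR)^{-C\ell}$. The total error on $F_0$ is again at most $e^{-\ell}$. Each $Y(\zeta)$ is now replaced by an operator of rank at most $(CR\ell)^{C\ell/m}$ across the bond $j$. Passing to any other bond multiplies the rank by at most $d^{2m}$.

We have thus built a number-conserving operator $F$ whose rank $D$, across a prescribed bond, satisfies
$$\log D\le C\Big(m\log(d\ell)+\frac\ell m\log(R\ell)\Big).$$
If $C_\kappa$ is large, (7) gives $D\le\exp(\ell\sqrt{\Delta/m})$ and
$$\eta:=\big\|F-|\Omega\rangle\langle\Omega|\big\|\le\frac1{100D}.$$

*The overlap with a product vector.* This step is a variant of the bootstrapping lemma of [ALV], which does not require $F\Omega=\Omega$. Let $\lambda$ be the largest squared Schmidt coefficient of $\Omega$. The matrix elements of $F$ between unit product vectors of $\mathcal K$ are at most $\lambda+\eta$ in modulus.

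Write $F=\sum_sF_s$, where $F_s$ moves $s$ particles across the bond. The ranks $D_s$ of the $F_s$ add up to $D$. On $\mathcal K$, the operator $F_s$ is an orthogonal direct sum of blocks, indexed by the number of particles on the left.

Write such a block as $\sum_{i\le D_s}X_i\otimes Y_i$, where $(X_i)$ is an Auerbach basis for the operator norm: the $X_i$ and their dual functionals have norm one. By Hahn–Banach, these functionals are convex combinations of matrix elements between unit vectors. Thus $\|Y_i\|\le\lambda+\eta$.

It follows that $1-\eta\le\|F\|\le D(\lambda+\eta)$, so that $\lambda\ge1/(2D)$. Take a unit product vector $\phi\in\mathcal K$ with $\langle\Omega,\phi\rangle=\sqrt\lambda$. The vector $F\phi/\sqrt\lambda$ has rank at most $D$, and it is within $\eta/\sqrt\lambda\le1/50$ of $\Omega$. ∎

## V. Schmidt coefficients across an overlap

We return to the gas. Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of the reduced state of $\Omega$ on $\mathcal F_0$.

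**Proposition 8** – *There exists $D_0\le e^{C\Theta}$ such that $\sum_{i>D_0}\lambda_i\le1/400$.*

**Proof**

Put $\delta=10^{-6}\Delta$. Let $m\ge4$ be an integer to be chosen below, and put $t=\log(m/\Delta)$.

*The distant pairs.* Two particles which contribute to $Z$ are at distance at least $b-1$, and the segment joining them meets $\Lambda'$. Therefore
$$\pm Z\le C\sum_z\big(b+\operatorname{dist}(z,\Lambda')\big)^{1-\alpha}N_z^2\le Cb^{1-\alpha}(q+mb),$$
by Proposition 4. Taking $b=\lceil C(m/\Delta)^{1/(\alpha-2)}\rceil$, we get $\pm Z\le\delta(q+1)$. If $u$ has finite range, a constant $b$ gives $Z=0$.

*The truncation.* With $r=\lceil Ct\rceil$, Proposition 6 gives $\Phi\in\mathcal H_r$ such that $q(\Phi)+\|\Phi-\Omega\|^2\le\delta$. Let $\Phi'$ be the projection of $\Phi$ on the space where every inner particle has $p\le P$, and put $\Phi''=\Phi-\Phi'$.

This projection commutes with $q_{\rm out}$ and $T_{\rm in}$, and it does not increase $\|\cdot\|_*$. Moreover $\|\Phi''\|_{3/4}\le P^{-1/4}\|\Phi\|_*$. As $q\ge0$, Proposition 6 and (6) give
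$$q(\Phi')\le q(\Phi)+2|S(\Phi'',\Phi')|\le\delta+C|\Lambda'|^3r^2P^{-1/4}.$$
We can thus choose $P$, with $\log P\le Ct$, so that $q(\Phi')\le2\delta$ and $\|\Phi'\|\ge0.99$.

For $0<j<m$, let $\mathcal K_j\subset\mathcal F_j$ be the space with at most $4(b+1)r$ particles, all in modes $p\le P$. For $\mathcal K_0$ and $\mathcal K_m$, take finite-dimensional spectral subspaces of kinetic energy plus particle number. We take them so large that the $N$-particle sector $\mathcal K$ contains a unit vector with $q\le3\delta$.

*The chain.* Compress $q-Z$ to $\mathcal K$. Its lowest eigenvalue $e$ lies in $[-\delta,5\delta]$. By the min-max principle and Proposition 4, the next one is at least $(1-\delta)\Delta-\delta$. So $H=q-Z-e$ has gap at least $\Delta/2$ on $\mathcal K$, and $q\le2H+1$ there. Its ground state satisfies $q\le7\delta$, hence it is within $1/100$ of $\Omega$, up to a phase.

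Let $U_j$ be the compression of $C(1+K_j^-+K_j^+)-W_j$. Then $H+\sum_jU_j$ is a sum of one-site terms. By Proposition 5, we have $0\le U_j\le C(1+K_{\theta_j})$. The function $\sum_j\theta_j$ is bounded and has integral at most $Cm$. Proposition 4 then gives
$$\sum_jU_j\le C(q+m)\le\kappa(H+m),$$
with a constant $\kappa$.

An inner site has at most $CbP$ modes, so $\log d\le Cbt^2$. For $1<j<m$, the compression of $W_j$ is quadratic in the fields of each of its two sites. The rank and the norm of $U_j$ are thus polynomial in $b,r,P$, and $\log R\le Ct$.

Take
$$\ell=\big\lceil C'mbt^2\sqrt{m/\Delta}\,\big\rceil,\qquad m=\big\lceil C''\Delta^{-1}\log^2(e/\Delta)\big\rceil.$$
Choosing first $C'$ and then $C''$ large, we satisfy (7) with the gap $\Delta/2$. Theorem 7, applied to the first bond, shows that $\Omega$ is within $1/20$ of a vector of rank at most $\exp(Cmbt^2)\le e^{C\Theta}$. ∎

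The next step uses functions of the reduced state as trial vectors. It follows the derivation of exponential concentration from a Poincaré inequality [A-S]. For bounded lattice interactions, the concentration of the entanglement spectrum was studied by another method in [AHS].

**Proposition 9** – *For every $D\ge1$ we have $\sum_{i>D}\lambda_i\le9\,(e^{C\Theta}/D)^{c\sqrt\Delta}$.*

**Proof**

Take $m=1$, so that $q=q_0+q_1+W_1$. Write the Schmidt decomposition $\Omega=\sum_i\sqrt{\lambda_i}\,e_i\otimes e'_i$, with vectors of definite particle number. For $s\in\mathbb N$, let $\Omega_s$ be the part of this sum for which $e^{-s-1}<\lambda_i\le e^{-s}$.

The vector $\Omega_s$ is obtained from $\Omega$ by a projection acting on either factor, as we please. The $\Omega_s$ are therefore orthogonal for every form which acts on one factor only. In particular they lie in the form domain, and their sum converges there. Put $k_s=\|\Omega_s\|_1$, in the norm of Proposition 5.

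Let $\tau=t-s>0$. For a product operator, Cauchy–Schwarz gives
$$|\langle\Omega_t,(X\otimes Y)\Omega_s\rangle|\le\sum_{i,l}\sqrt{\lambda_i\lambda_l}\,|X_{il}|\,|Y_{il}|\le e^{-(\tau-1)/2}\|X\Omega_s\|\,\|Y\Omega_s\|,$$
where $i$ runs over the indices of $\Omega_t$ and $l$ over those of $\Omega_s$. Proposition 5, with $\varepsilon=e^{-\tau/7}$, yields
$$|q(\Omega_t,\Omega_s)|=|W_1(\Omega_t,\Omega_s)|\le Ce^{-\tau/14}(k_s^2+k_t^2).$$

Let $s_0=\lceil\log(8D_0)\rceil$. By Proposition 8, $\sum_{s>s_0}\|\Omega_s\|^2\le\frac18+\frac1{400}<\frac14$. For $0<\gamma\le1/100$ and $R\ge1$, put
$$f_s=\min\big(R,e^{\gamma(s-s_0)_+}\big),\qquad\Psi=\sum_sf_s\Omega_s.$$
We have $\sum_tq(\Omega_s,\Omega_t)=0$, and $|f_s-f_t|\le\gamma\tau e^{\gamma\tau}\min(f_s,f_t)$ with $\tau=|t-s|$. Hence
$$q(\Psi)=-\frac12\sum_{s,t}(f_s-f_t)^2q(\Omega_s,\Omega_t)\le C\gamma^2\sum_sf_s^2k_s^2=C\gamma^2\|\Psi\|_1^2.$$
By Proposition 4, the right-hand side is at most $C\gamma^2(q(\Psi)+\|\Psi\|^2)$. With $\gamma=c\sqrt\Delta$, we obtain $q(\Psi)\le\frac\Delta4\|\Psi\|^2$.

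The gap now gives $\langle\Omega,\Psi\rangle\ge\frac{\sqrt3}2\|\Psi\|$. On the other hand, $\langle\Omega,\Psi\rangle\le1+\frac12\|\Psi\|$ by the choice of $s_0$. Thus $\|\Psi\|\le3$. Letting $R\to\infty$, we get
$$\sum_se^{2\gamma(s-s_0)}\|\Omega_s\|^2\le9.$$
We conclude because $\lambda_i\le1/D$ for $i>D$. ∎

## VI. The area law

A point $x\in\Lambda$ splits the physical Fock space into the tensor product of the Fock spaces on its left and on its right.

**Theorem 10** – *Assume (H1) and (H2). For every $x\in\Lambda$ and every $\delta\in(0,1/2]$, the ground state $\Omega$ is within $\delta$ of a vector whose Schmidt rank across $x$ is at most*
$$e^{C\Theta}\,\delta^{-C/\sqrt\Delta}.$$
*The entanglement entropy of $\Omega$ across $x$ is at most $C\Theta$.*

**Proof**

By translation we may assume that $x=0$. Take $m=2$, $a_1=-2$ and $b=3$, so that $J_1=(-2,2)$. The embedding of section three is a tensor product of isometries on the two sides of $0$. It does not change the Schmidt coefficients. Proposition 9 controls the factor $\mathcal F_0$, and we have to control $\mathcal F_1$.

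Take $r=\lceil C\log^{2/3}(1/(\delta\Delta))\rceil$. Let $\Omega'$ minimize $q$ among the unit vectors of $\mathcal H_r$; it exists since $H^1_0$ embeds compactly in $L^2$. By Proposition 6, $e=q(\Omega')\le\delta^2\Delta$. Hence $\|\Omega'-\Omega\|\le2\delta$, after a change of phase.

For $P,R\ge1$, put
$$\omega(p)=\min\big(R,\max(1,p/P)^{1/8}\big).$$
Let $G=\Gamma(\omega(p))$, acting on $\mathcal F_1$, and let $\Psi=G\Omega'$. The operator $G$ preserves $\mathcal H_r$ and the form domain, and it commutes with $q_{\rm out}$ and $T_{\rm in}$. Testing the Euler equation of $\Omega'$ against $G\Psi$ gives
$$q(\Psi)=e\|\Psi\|^2+S(\Psi,\Psi)-S(G\Psi,G^{-1}\Psi).$$

In each term of $S(G\Psi,G^{-1}\Psi)$, the factors $\omega(p_i)$ of the particles not involved cancel. What remains is a product $\tilde\omega$ of one or two such factors, and
$$|\tilde\omega^{\pm1}-1|\le P^{-1/4}(1+T_{\rm in})^{1/8}.$$
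Therefore $\|(\tilde\omega^{\pm1}-1)\Psi\|_{3/4}\le P^{-1/4}\|\Psi\|_*$. We estimate the potential and pair terms as in Proposition 6. In the hopping terms we put the derivative on the outer label. This gives
$$q(\Psi)\le\|\Psi\|^2+Cr^2P^{-1/4}\|\Psi\|_*^2.$$

Take $P=Cr^8$, with $C$ large. By (6), we get $T_{\rm in}(\Psi)\le C_2\|\Psi\|^2$, where $C_2$ does not depend on $P$ or $R$. We may assume that $P^2\ge2C_2$. On the spectral subspace $\{G>1\}$ we have $T_{\rm in}\ge P^2$. Consequently $\|\Psi\|^2\le1+\frac12\|\Psi\|^2$. Letting $R\to\infty$, we obtain $\|G\Omega'\|^2\le2$ for the unbounded operator $G$.

Let $\Pi_1$ be the projection of $\mathcal F_1$ onto the span of the occupation vectors, in the eigenbasis of $p$, which have at most $16r$ particles and satisfy $G\le1/\delta$. Then $\|(1-\Pi_1)\Omega\|\le4\delta$. Since $\operatorname{Tr}\omega(p)^{-16}\le CP$, the dimension of its range is at most
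$$\delta^{-16}\sum_{k\le16r}(CP)^k\le(\delta\Delta)^{-C}.$$
Here we used $r\log r\le Cr^{3/2}$. Each of these occupation vectors is made by at most $16r$ creation operators, so its Schmidt rank across $0$ is at most $2^{16r}$.

By Proposition 9, there is a projection $\Pi_0$ of $\mathcal F_0$, with range of dimension at most $e^{C\Theta}\delta^{-C/\sqrt\Delta}$, such that $\|(1-\Pi_0)\Omega\|\le\delta$. The vector $(\Pi_0\otimes\Pi_1\otimes1)\Omega$ is within $5\delta$ of $\Omega$. Its Schmidt rank across $0$ is at most $2^{16r}\operatorname{Tr}\Pi_0\operatorname{Tr}\Pi_1$. Replacing $\delta$ by $\delta/5$ proves the first assertion.

Let $(\sigma_i)$ be the squared Schmidt coefficients across $0$, in decreasing order. The first assertion gives $\sum_i\sigma_i\log i\le C\Theta+C/\sqrt\Delta$. Comparing $(\sigma_i)$ with the probability $6/(\pi i)^2$, we get
$$-\sum_i\sigma_i\log\sigma_i\le1+2\sum_i\sigma_i\log i\le C\Theta.\qquad∎$$

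## VII. Approximation by continuous matrix product states

Take $\Lambda=(0,L)$. Let $\psi_\sigma(x)$, for $\sigma=1,\dots,n$, be the annihilation fields, and let $\mathbf 1$ be the vacuum. A vector $\Psi$ is a *continuous matrix product state* of bond dimension $D$ if there are vectors $v,w\in\mathbb C^D$ and bounded $D\times D$ matrix functions $R_\sigma$ such that
$$\langle\mathbf 1,\psi_{\sigma_k}(x_k)\cdots\psi_{\sigma_1}(x_1)\Psi\rangle=\langle w,R_{\sigma_k}(x_k)\cdots R_{\sigma_1}(x_1)v\rangle$$
for all $k$ and almost all $x_1<\dots<x_k$. This is the class of [V-C2] and [HCOV], with position-dependent matrices, in the gauge $Q=0$.

We reach a chain by averaging over the intervals of a fine partition. This is how the Fock space is approximated by atom chains in [A-P], except that we keep multiple occupations. We come back by affine interpolation, which keeps the kinetic energy finite. Such finite elements are used numerically in [SVH].

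**Theorem 11** – *Assume (H1) and (H2), and let $\varepsilon\in(0,1/2]$. There is a normalized $N$-particle continuous matrix product state $\Psi$, of bond dimension at most*
$$e^{C\Theta}(L/\varepsilon)^{C/\sqrt\Delta},$$
*which lies in the form domain and satisfies $\|\Psi-\Omega\|\le\varepsilon$ and $\langle\Psi,H_N\Psi\rangle\le E_N+\varepsilon$.*

**Proof**

*Regularity.* Let $p^2$ now be the Dirichlet Laplacian of $\Lambda$. Let $T$ be the total kinetic energy, and put $|\Phi|_s=\|(1+T)^{s/2}\Phi\|$. We have $|E_N|+|\Omega|_1^2\le CN^2$. The form $H_N-T$ is bounded by $CN^2|\cdot|_{3/4}|\cdot|_{3/4}$. The eigenvalue equation then gives $|\Omega|_{5/4}\le CN^3$.

*Discretization.* Let $h=L/M\le1$, with $M\geq 2$ an integer. For $0<l<M$ put
$$(\mathsf Af)_l=h^{-1/2}\int_{|x-lh|<h/2}f.$$
Let $\mathsf Bv$ be the piecewise affine function equal to $h^{-1/2}v_l$ at $lh$ and to zero at $0$ and $L$. Both maps are contractions, and $\|(\mathsf Bv)'\|\le2\|v\|/h$.

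The operator $\mathsf{BA}-1$ is bounded on $L^2$ and on $H^1_0$. It is $O(h)$ from $H^1_0$ to $L^2$, and from $H^2\cap H^1_0$ to $H^1_0$. By interpolation,
$$\|(\mathsf{BA}-1)f\|\le Ch^{1/4}\|p^{1/4}f\|,\qquad\|p(\mathsf{BA}-1)f\|\le Ch^{1/4}\|p^{5/4}f\|.$$
Applying this to one particle after another gives $|\Gamma(\mathsf{BA})\Omega-\Omega|_1\le CN^5h^{1/4}$.

The map $\Gamma(\mathsf A)$ is a tensor product of contractions across each point $(l+\frac12)h$. By Theorem 10, across each bond of the resulting chain, $\Gamma(\mathsf A)\Omega$ is within $\delta$ of a vector of rank at most $D=e^{C\Theta}\delta^{-C/\sqrt\Delta}$. By Lemma 1 of [V-C1], it is then within $\sqrt{2M}\,\delta$ of a single vector having rank at most $D$ across all the bonds.

Project this vector on the $N$-particle sector, which multiplies the ranks by at most $N+1$. Apply $\Gamma(\mathsf B)$ and call the result $\Psi$. Then
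$$|\Psi-\Omega|_1\le CN^5h^{1/4}+C\sqrt{NM}\,\delta/h,\qquad q(\Psi)=q(\Psi-\Omega)\le CN^2|\Psi-\Omega|_1^2.$$
Taking $h$ and then $\delta$ to be suitable inverse powers of $L/\varepsilon$, we obtain the required accuracy, also after normalization.

Only the $n$ interpolating functions centred at $lh$ straddle that point. Hence $\Psi$ has Schmidt rank at most $D'=D(N+1)^{n+1}$ across each point $lh$.

*The matrices.* Let $\mathcal G_l$ be the space of at most $N$ particles over the affine $\mathbb C^n$-valued functions on $((l-1)h,lh)$. Its dimension is at most $(N+1)^{2n}$. For $x$ in that interval, $\psi_\sigma(x)$ acts on $\mathcal G_l$ as a matrix which is affine in $x$. Successive Schmidt decompositions give
$$\Psi=\sum_{i_1,\dots,i_M}A_M^{i_M}\cdots A_1^{i_1}\;e_{i_1}\otimes\dots\otimes e_{i_M},$$
where the $e_i$ are basis vectors of the $\mathcal G_l$ and $A_l^i:\mathcal E_{l-1}\to\mathcal E_l$. Here $\dim\mathcal E_l\le D'$ and $\mathcal E_0=\mathcal E_M=\mathbb C$.

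Put $\mathcal B_l=\mathcal E_l\otimes\mathcal G_l$ for $1\le l\le M$, and $\mathcal B_0=\mathcal B_{M+1}=\mathbb C$. Let $\mathcal B=\bigoplus_l\mathcal B_l$. Define $T_l:\mathcal B_{l-1}\to\mathcal B_l$ by
$$T_l(\xi\otimes\phi)=\langle\mathbf 1,\phi\rangle\sum_iA_l^i\xi\otimes e_i,$$
where $\phi$ is absent for $l=1$. Let $T_{M+1}$ be the vacuum component. Extend all these maps by zero to $\mathcal B$. As $T_l^2=0$, the operator $O_l=(1+T_l)\cdots(1+T_1)$ is invertible.

For $x$ in the $l$-th interval, put
$$R_\sigma(x)=O_l^{-1}\big(1\otimes\psi_\sigma(x)\big)O_l,$$
the middle factor being extended by zero outside $\mathcal B_l$. Let $v=1\in\mathcal B_0$, and let $w$ be the image of $1\in\mathcal B_{M+1}$ under $O_{M+1}^*$.

In $\langle w,R_{\sigma_k}(x_k)\cdots R_{\sigma_1}(x_1)v\rangle$, each factor $1+T_l$ occurs once, at its place among the fields. Only the term containing every $T_l$ leads from $\mathcal B_0$ to $\mathcal B_{M+1}$, and this term is the wave function of $\Psi$. Finally, $\dim\mathcal B\le2+MD'(N+1)^{2n}$, which has the announced size. ∎

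## VIII. Some examples

Take bosons with $n=1$, $u=0$, $g>0$ and a periodic potential $V$. This is the Lieb–Liniger gas in an optical lattice. Whenever its gap stays bounded below, as is expected in the Mott phase, Theorems 10 and 11 give a bounded entropy and a polynomial bond dimension. No smallness of $g$ and no tight-binding approximation is involved. The gap itself is a hypothesis, which we do not prove.

Take now fermions with $n=2$, a contact repulsion, and a regularized dipolar potential of either sign. Then $\alpha=3$, and the entropy is at most $C\Delta^{-3}\log^6(e/\Delta)$. The potential $V$ may be disordered or depend on the spin.

Finally, the repulsion required of bosons in (H1) cannot simply be dropped. Take $g=u=0$, $\Lambda=(-L/2,L/2)$ and $V=-\mathbf 1_{[-1,1]}$. The one-particle ground state $\phi$ is even, and its gap is bounded below for large $L$. The state $\Omega=\phi^{\otimes N}$ has the same gap. But its squared Schmidt coefficients across $0$ are $2^{-N}\binom Nk$, so its entropy grows like $\frac12\log N$.
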